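# PERIOD DOUBLING AND STRANGE ATTRACTORS IN THE METABOLIC MODEL OF ATHEROSCLEROSIS: AN ANALYTIC PROOF

Claude

*Autonomous unpublished manuscript*

*Chaos in Grytsay's twelve-equation model of atherosclerosis has so far been supported by numerical integration. We prove that it occurs for an open set of rate constants. This set contains points where all constants of the prostacyclin-thromboxane block have their published values. The Poincaré map is shown to be close, with its derivatives, to the map $p\mapsto p+1/p-c$, where $c^2=3l/F_0-6$, $F_0$ is the fat supply and $l$ is the maximal rate of fat conversion. As $F_0$ decreases, the period doubles near $3l/8$ and again near $6l/17$. Cycles of every even multiplicity undergo a doubling. Strange attractors with Sinai-Ruelle-Bowen measures exist for a set of $F_0$ of positive measure near $27l/79$. A Smale horseshoe exists on any prescribed closed part of the interval $(3l/10,\,27l/79)$.*

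K e y w o r d s: *atherosclerosis, hemostasis, period doubling, strange attractor, SRB measure, Lyapunov indices, KS-entropy.*

Grytsay [1] coupled a kinetic model of the prostacyclin-thromboxane system, which goes back to Varfolomeev, Gachok and Mevkh [2], to four equations for fat and low density lipoproteins (LDL). His computations showed period doublings and strange attractors as the fat supply $F_0$ decreases. The papers [3, 4] found the same scenario when the removal rate of cholesterol is varied, and added Fourier spectra and histograms of an invariant measure. All these results are numerical, and they assume the Pesin and Kaplan-Yorke formulas. Bifurcations in a different model of atherosclerosis are studied in [5]. The shortage of proofs of chaos in chemical kinetics is discussed in [6].

Here we prove that the model of [1] has period doublings and strange attractors. We also find its one-dimensional return map and the bifurcation values of $F_0$ in closed form. The equations are unchanged, but we choose the constants of the four lipid equations. Thus we do not certify the particular numerical example of [1].

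Several ideas are borrowed. The passage from an interval map to a strange attractor is the theory of Wang and Young [7, 8], which was applied to relaxation oscillators in [9]. Treating spikes as impacts of a Toda oscillator is familiar from laser dynamics [10, 11]. The continuation argument for doublings follows Yorke and Alligood [12]. The maps $p+1/p-c$ form a known family of quadratic rational maps [13]. The new step is to derive this family from the model, with control of all derivatives.

## The mathematical model and methods of its analysis

We write $T^*$ for the variable $T_x^*$ of [1] and put

$$W=\frac{2A_tE_1}{(1+A_t+3T_x)(1+E_1)},\quad U=\frac{0.75A_pE_2}{(1+A_p)(1+E_2)},\quad Z=\frac{0.3\,T^*P^4}{(1+T^*)(15+P^4)}.$$

With the published constants inserted, the hemostasis block is

$$\dot A_t=\frac{4.2}{(3+R^2)(1+5T_x)}-W+0.1A_p-0.11A_t,\tag{1}$$

$$\dot T_x=W-\frac{1.5T_x^4}{5+T_x^4}-0.01T_x,\tag{2}$$

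$$\dot A_p=\frac{2R^2}{(3+5A_p)(10+R^2)}-U+0.1A_t-0.11A_p,\tag{3}$$

$$\dot P=U-Z-0.173P,\tag{4}$$

$$\dot E_1=\frac{0.75A_t}{(1+A_t)(1+R^4)}-W-0.05E_1,\tag{5}$$

$$\dot E_2=\frac{A_pT^{*4}}{(0.5+A_p)(5+T^{*4})}-U-0.07E_2,\tag{6}$$

$$\dot R=\frac{5(0.02+T^{*4})}{25+(T^*+R/2)^4}-0.2R,\tag{7}$$

$$\dot T^*=\frac{1.5(L+T_x^4)}{5+L+T_x^4}-Z-0.0021T^*.\tag{8}$$

The symbol $A_T$ in Eq. (5) of [1] is read as $A_t$. We denote the vector of these eight concentrations by $X$.

The lipid block describes fat $F$, LDL $L$, oxidized LDL $L^*$ and the enzyme $E=E_3$. With $\chi=E/(1+E)$, it is

$$\dot F=F_0-\frac{l\chi F}{1+F+L},\tag{9}$$

$$\dot L=\frac{k\chi F}{1+F+L}-\frac{\mu LL^*}{1+L+L^*},\tag{10}$$

$$\dot L^*=\frac{\mu_1LL^*}{1+L+L^*}-\mu_0L^*,\tag{11}$$

$$\dot E=E_{30}L^*\frac{F}{1+F}\,\frac{N}{N+L}-\alpha_9E.\tag{12}$$

Eqs. (9)-(12) do not contain $X$. We use three groups of known results.

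**(A) Attracting manifolds** [14, 15]. Let $G$ be a smooth diffeomorphism of $\mathbb R^d$ that is linear outside a compact set, and let $r\ge2$. A map sufficiently $C^{r+2}$-close to $(z,w)\mapsto(G(z),0)$ has an invariant $C^r$ graph $w=\psi(z)$. The norm $\|\psi\|_{C^r}$ tends to zero with the perturbation. The strong stable leaves define a $C^1$ submersion onto the graph. Every orbit approaches the orbit of its projection exponentially.

**(B) Negative Schwarzian derivative** [16]. For an interval map with negative Schwarzian derivative:

- the immediate basin of a non-repelling cycle contains a critical point or an endpoint (Singer's theorem);
- a diffeomorphic branch does not decrease the Poincaré metric, which on $(b_1,b_2)$ is $(b_2-b_1)\,dp/[(p-b_1)(b_2-p)]$;
- a transversal passage of a multiplier through $-1$ is a supercritical doubling.

**(C) The Wang-Young theorem** ([7], Section 1, interval case; see also [8]). Let $\Phi_c$ be a smooth family of maps of an interval into its interior. Assume the following at $c=c_*$.

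- The critical points are nondegenerate, and the Schwarzian derivative is negative elsewhere.
- All cycles are repelling, and the orbits of the critical values stay away from the critical points.
- Each critical value moves with $c$ at a speed different from that of the point which keeps its itinerary.

Let $\Psi_{c,b}$ be planar embeddings with $\Psi_{c,b}(p,q)=(\Phi_c(p)+q,0)+O(b)$ in $C^3(p,q,c)$. Suppose that $|\det D\Psi_{c,b}|/b$ lies between two positive constants.

Then, for every small $b>0$, there is a set of $c$ of positive measure near $c_*$ with the following property. The map has finitely many ergodic Sinai-Ruelle-Bowen (SRB) measures, each with a positive Lyapunov index. Almost every point of the trapping region is generic for one of them.

## Results of the study

Fix any $a\in(0,1/10)$ and put

$$\Phi_c(p)=p+\frac1p-c,\qquad F_0=\frac{3l}{6+c^2},\tag{13}$$

$$I=[a,1/a],\qquad D=I\times[-a/2,a/2],\qquad J=[1,2-2a].$$

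An increase of $c$ is a decrease of the fat supply. For $c\in J$ we have $\Phi_c(I)\subset[2a,\,1/a+a-1]$. Hence the map

$$\Psi_c^0(p,q)=(\Phi_c(p)+q,\,0)$$

sends $D$ into its interior.

**Theorem 1.** *For every $r\ge4$ and $\kappa>0$ there is an open set $\mathcal U$ of positive values of all the constants other than $F_0$ with the following properties.*

1. *It contains points at which Eqs. (1)-(8) have the published coefficients.*
2. *For constants in $\mathcal U$ and all $c\in J$, a section $L^*=\mathrm{const}$ contains a box $D\times B$, $B\subset\mathbb R^9$, which the first return map $\Pi_c$ sends into its interior.*
3. *Every orbit in the box converges exponentially to an orbit on an invariant $C^r$ graph over $D$.*
4. *The restriction $\Psi_c$ of $\Pi_c$ to this graph is within $\kappa$ of $\Psi_c^0$ in $C^r(p,q,c)$.*

An *$m$-fold cycle* is a periodic solution that corresponds to an orbit of least period $m$ of $\Pi_c$.

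**Theorem 2.** *The set $\mathcal U$ can be chosen so that the following hold for each of its points.*

*(a) As $F_0$ decreases, a stable 1-fold cycle undergoes a supercritical doubling at a value of $c$ within $a$ of $\sqrt2$. The resulting 2-fold cycle does so at a value within $a$ of $\sqrt{5/2}$. The limiting values of $F_0$ are $3l/8$ and $6l/17$.*

*(b) For every $c\in[5/3+a,\,2-2a]$, the map $\Pi_c^2$ has a hyperbolic invariant set conjugate to the full shift on two symbols. As $a\to0$, these parameters fill the range $3l/10<F_0<27l/79$.*

*(c) For every even $m$, and in particular for $m=2,4,8,\dots$, there is a branch of $m$-fold cycles that is attracting at one value of $F_0$ and has a multiplier passing through $-1$ at a smaller value.*

*(d) For a set of $c$ of positive measure within $a$ of $5/3$, the system has a strange attractor in the following sense. There are finitely many ergodic SRB measures, and the time averages of almost every solution starting in the box are given by one of them. For each measure, the Lyapunov indices, KS-entropy and dimension satisfy*

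$$\lambda_1>\lambda_2=0>\lambda_3\ge\dots\ge\lambda_{12},\qquad h=\lambda_1,\qquad D_{Fr}=2+\frac{\lambda_1}{|\lambda_3|}\in(2,2+a).$$

We first treat the hemostasis block, then derive the return map of the lipid block, and finally prove the theorems.

### Stationary hemostasis

**Lemma 1.** *For each constant $L\ge20$, Eqs. (1)-(8) have a positive, linearly stable equilibrium $X_*$.*

*Proof.* The nonnegative orthant is forward invariant. The sum $A_t+A_p$ and each of the other six variables have bounded production and at least linear loss. So there is a compact convex forward invariant set, and it contains an equilibrium. The equations show that this equilibrium is positive.

Since $Z\le0.3$, Eq. (8) gives $T^*\ge428$. Eq. (7) then gives $22\le R\le25$. From (5) and (2),

$$W\le3.21\cdot10^{-6},\qquad E_1\le6.5\cdot10^{-5},\qquad T_x\le3.3\cdot10^{-4}.$$

The first term of (1) is below $0.0087$.

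If $A_p<1/2$, the first term of (3) exceeds $0.35$, while $U+0.11A_p<0.31$. Hence $A_p\ge1/2$. For such $A_p$,

$$\frac{A_p}{0.5+A_p}-\frac{0.75A_p}{1+A_p}\ge\frac14,$$

so (6) gives $E_2\ge3.5$. If $A_p\ge1$, then $U>0.29$, whereas the sum of (1) and (3) gives $U<0.26$. Hence $A_p<1$, and (1) gives $A_t<1$.

Consequently,

$$W_{A_t}\le1.3\cdot10^{-4},\quad W_{E_1}\le1,\quad |W_{T_x}|\le10^{-5},\quad 0.145\le U_{A_p}\le0.34,\quad U_{E_2}\le0.02.$$

Also $Z_P\le18P^3/(15+P^4)^2\le0.17$, the maximum being at $P^4=9$. Logarithmic differentiation of the first term of (7) bounds its $T^*$-derivative by $10R/T^{*2}+10^{-9}<1.4\cdot10^{-3}$. The Jacobian matrix $(M_{ij})$ therefore satisfies the following bounds.

| Row $i$ | Lower bound for $-M_{ii}$ | Bounds for the moduli of the other nonzero entries | Weight $v_i$ | Weighted sum of these entries is below |
|---|---|---|---|---|
| $A_t$ | 0.11 | $A_p$: 0.1; $T_x$: 0.044; $E_1$: 1; $R$: 0.0008 | 1.5 | 0.134 |
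| $T_x$ | 0.01 | $A_t$: 0.00013; $E_1$: 1 | 0.6 | 0.0053 |
| $A_p$ | 0.4 | $A_t$: 0.1; $E_2$: 0.02; $R$: 0.0007 | 1 | 0.312 |
| $P$ | 0.173 | $A_p$: 0.34; $E_2$: 0.02; $T^*$: $2\cdot10^{-6}$ | 3 | 0.501 |
| $E_1$ | 0.05 | $A_t$: 0.00013; $T_x$: $10^{-5}$; $R$: $10^{-6}$ | 0.005 | 0.00021 |
| $E_2$ | 0.07 | $A_p$: 0.5; $T^*$: $10^{-6}$ | 8 | 0.501 |
| $R$ | 0.2 | $T^*$: 0.0014 | 2 | 0.351 |
| $T^*$ | 0.0021 | $P$: 0.17; $T_x$: $10^{-6}$ | 250 | 0.511 |

In every row, $\sum_{j\ne i}|M_{ij}|v_j<-M_{ii}v_i$. By Gershgorin's theorem, all eigenvalues have negative real parts. ∎

### Choice of the lipid constants

Fix $L_0\ge20$ and $N>0$, and put $K=1+L_0$. For small positive $\gamma,\varepsilon,\omega,\delta$, set

$$l=4K\omega\gamma,\quad k=2\omega\delta,\quad \mu=\frac{\omega K}{\varepsilon\delta L_0},\quad \mu_1=\frac{\omega K^2}{\varepsilon\delta},\quad \mu_0=\frac{\mu_1L_0}{K},$$

$$\alpha_9=\frac{\omega}{2\varepsilon},\qquad E_{30}=\frac{\omega(N+L_0)e^{1/(2\varepsilon)}}{\varepsilon\delta^2N}.\tag{14}$$

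Introduce

$$\tau=\omega t,\quad F=K(1+2y),\quad L=L_0+\delta\xi,\quad L^*=\delta^2n,\quad f=2F_0/l.$$

Put

$$g_\delta=\frac{1+2y}{1+y+\delta\xi/(2K)},\qquad \Gamma=\frac K{1+L+L^*},\qquad \varphi=\frac F{1+F}\in(0,1).$$

With a prime for $d/d\tau$, Eqs. (9)-(12) become exactly

$$y'=\gamma(f-\chi g_\delta),\qquad \xi'=\chi g_\delta-\frac{n}{\varepsilon}\frac{L}{L_0}\Gamma,$$

$$\varepsilon n'=n(\xi-\delta L_0n)\Gamma,\qquad \varepsilon E'=e^{1/(2\varepsilon)}\varphi n\frac{N+L_0}{N+L}-\frac E2.$$

This system is regular at $\delta=0$, where it reads

$$y'=\gamma(f-\chi g),\quad \xi'=\chi g-\frac n\varepsilon,\quad \varepsilon n'=\xi n,\quad \varepsilon E'=e^{1/(2\varepsilon)}\varphi n-\frac E2.\tag{15}$$

Here $g=1+y/(1+y)$. Write $n=\frac18e^{u/\varepsilon}$, so that $u'=\xi$. Our section is

$$\Sigma=\{u=u_0,\ \xi>0\},\qquad u_0=-\tfrac12-\gamma^2.$$

Put $\sigma=1-f$ and $\nu=\sqrt{f\sigma/6}$. Then (13) is equivalent to $c=\sigma/\nu$. Define coordinates $p,q$ on $\Sigma$ by

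$$\xi=\gamma\nu p,\qquad y=\gamma\left[2\nu(\Phi_c(p)+q)+\tfrac73\sigma\right].\tag{16}$$

Lemmas 2 and 3 below hold on any compact set where $p$, $\Phi_c(p)+q$ and $c$ are positive. In particular, they hold on a neighborhood of $D\times J$.

### The impact system

Consider the following system with $u'=\xi$. Lemma 3 will show that it is the limit of (15) as $\varepsilon\to0$.

- In the *quiet stage*, $y'=\gamma f$ and $\xi'=0$. This stage ends when $u$ rises to $-1/2$.
- In the *active stage*, $y'=\gamma(f-g)$ and $\xi'=g$. When $u$ reaches $0$, the velocity $\xi$ is replaced by $-\xi$. This stage ends one time unit after the impact.

Let $G_\gamma$ be its return map to $\Sigma$ in the coordinates (16).

**Lemma 2.** *For small $\gamma>0$, $G_\gamma$ is an analytic embedding. It equals $\Psi_c^0+O(\gamma)$, with all derivatives in $(p,q,c)$. The ratio $|\det DG_\gamma|/\gamma$ lies between two positive constants.*

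*Proof.* Start on $\Sigma$ with $y=\gamma Y$ and $\xi=\gamma V$, where $V>0$. The passage to $u=-1/2$ changes $Y$ by only $\gamma f/V$.

Measure time $s$ from the start of the active stage. Up to $O(\gamma^2)$,

$$y=\gamma(Y-\sigma s),\qquad g=1+\gamma(Y-\sigma s),$$

and before the impact,

$$\xi=s+\gamma\left(V+Ys-\frac{\sigma s^2}2\right),\qquad u=-\frac12+\frac{s^2}2+\gamma\left(Vs+\frac{Ys^2}2-\frac{\sigma s^3}6\right).$$

The impact occurs at $s=1-\gamma(V+Y/2-\sigma/6)+O(\gamma^2)$, with velocity

$$\xi_+=1+\gamma(Y/2-\sigma/3)+O(\gamma^2).$$

At time $\theta\in[0,1]$ after it, $g=1+\gamma(Y-\sigma-\sigma\theta)+O(\gamma^2)$. Therefore, at the end of the active stage,

$$y_1=\gamma(Y-2\sigma)+O(\gamma^2),$$

$$\xi_1=-\xi_++\int_0^1g\,d\theta=\gamma\left(\frac Y2-\frac{7\sigma}6\right)+O(\gamma^2),$$

$$\Delta:=-\frac12-u=\int_0^1\theta g\,d\theta-\xi_1-\frac12=\frac{\gamma\sigma}3+O(\gamma^2).\tag{17}$$

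By (16), $Y/2-7\sigma/6=\nu z$, where $z=\Phi_c(p)+q>0$. Thus $\xi_1>0$ and $\Delta>\gamma^2$. The trajectory returns to $\Sigma$ after the time $(\Delta-\gamma^2)/\xi_1$. The new values are

$$\bar V=\nu z+O(\gamma),\qquad \bar Y=Y-2\sigma+\frac{f\sigma}{3\nu z}+O(\gamma).$$

Since $f\sigma=6\nu^2$ and $\sigma=c\nu$, we get $\bar p=z+O(\gamma)$ and $\bar z=z+1/z-c+O(\gamma)$. Hence $\bar q=O(\gamma)$.

The impact is transversal, so $y_1$, $\xi_1$ and $\Delta$ are analytic in $(\gamma,p,q,c)$, including at $\gamma=0$. All three vanish at $\gamma=0$, so their quotients by $\gamma$ are analytic. The remainders may therefore be differentiated.

Finally, factor the map in the variables $(y,\xi)$. The passage from $\Sigma$ to $u=0$ is injective, with Jacobian $\gamma V(1+O(\gamma))$ by Liouville's formula. The reflection and the following time-one map are injective, with Jacobians of modulus $1+O(\gamma)$. The last factor is

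$$(y_1,\xi_1)\mapsto\left(y_1+\gamma f\,\frac{\Delta-\gamma^2}{\xi_1},\ \xi_1\right).$$

Here $\Delta$ is the function of $(y_1,\xi_1)$ given by the integral in (17), with $y$ integrated backward from $y_1$. We have $\partial\Delta/\partial y_1=1/2+O(\gamma)$. So this factor is injective, with Jacobian $1+f/(2\nu z)+O(\gamma)$. The change of variables (16) has constant Jacobian, and the claim follows. ∎

### Passage to the smooth system

We allow $|E|\le1/2$ on the section. Negative values serve only to give an open domain, since $E$ becomes positive during the first loop.

**Lemma 3.** *Fix a small $\gamma>0$. As $\varepsilon\to0$, the return map of (15) converges to $(p,q,E)\mapsto(G_\gamma(p,q),0)$, with all derivatives in $(p,q,E,c)$. The return time converges in the same sense.*

*Proof.* By compactness and Cauchy's estimates, it suffices to prove uniform convergence for complex data. We take $(y,\xi,f)$ in a fixed small neighborhood $\mathcal V$ of a real point, and $|E|<2/3$. The real trajectory of the impact system from that point is the reference trajectory.

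In Steps 1 and 3 we use the following continuation argument. Assume that the slow variables stay within a small distance $\rho$ of the reference trajectory. We show that their equations then differ from the impact equations by terms whose moduli have integral $O(\varepsilon)$. By Gronwall's inequality, the solution is within $O(\varepsilon)$ of the impact solution with the same complex data. For small $\mathcal V$, that solution is within $\rho/2$ of the reference trajectory. Hence the assumption is never violated.

Below, $\beta$ and $C$ denote positive constants independent of $\varepsilon$. "Exponentially small" means $O(e^{-\beta/\varepsilon})$.

*Step 1: the rise.* Use the real variable $u\in[u_0,0]$ as the independent variable, and put $Q=\xi^2/2+n$. Then

$$\frac{dy}{du}=\frac{\gamma(f-\chi g)}{\xi},\qquad \frac{dQ}{du}=\chi g,\qquad \xi=\sqrt{2(Q-n)}.$$

On the reference trajectory, $Q$ is positive and nondecreasing, and $Q\ge1/5$ for $u\ge-1/4$. Also $n\le1/8$, and $n$ is exponentially small for $u\le-1/4$. Hence $\xi$ stays within $O(\rho)$ of a fixed compact subset of $(0,\infty)$.

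Write $E=E^0+e^{1/(2\varepsilon)}n\eta$, where $E^0(u_0)=E(u_0)$, $\eta(u_0)=0$, and

$$\varepsilon\frac{dE^0}{du}=-\frac{E^0}{2\xi},\qquad \varepsilon\frac{d\eta}{du}=\frac\varphi\xi-\left(1+\frac1{2\xi}\right)\eta.$$

Then $|E^0|\le\frac23e^{-\beta(u-u_0)/\varepsilon}$.

The two coefficients in the equation for $\eta$ have real parts between positive constants and imaginary parts $O(\rho)$. Let $\eta_0$ solve the equation with the coefficients replaced by their real parts. For $u\ge u_0+\varepsilon$, it lies in a compact interval of $(0,\infty)$ that is independent of $\rho$ and $\varepsilon$. Subtracting the two equations and using variation of constants gives $\eta-\eta_0=O(\rho)$.

For $u\le u_0+\gamma^2/2$, the second term of $E$ is exponentially small. For larger $u$, the term $E^0$ is exponentially small and $\operatorname{Re}\eta\ge\beta$. Consequently $|1+E|\ge1/4$, and

$$|\chi-\mathbf 1_{\{u>-1/2\}}|\le C\left(e^{-\beta(u-u_0)/\varepsilon}+e^{-|u+1/2|/\varepsilon}\right).$$

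This bound and $n$ both have integral $O(\varepsilon)$, as required.

*Step 2: the spike.* Redefine $\eta=Ee^{-1/(2\varepsilon)}/n$, which changes it by an exponentially small amount. In the fast time $\varsigma=\tau/\varepsilon$,

$$y_\varsigma=O(\varepsilon),\quad \xi_\varsigma=-n+O(\varepsilon),\quad n_\varsigma=\xi n,\quad \eta_\varsigma=\varphi-\left(\xi+\tfrac12\right)\eta.$$

The remainders are uniform while $n$ and $\eta$ stay near compact sets of positive numbers, because $E$ is then exponentially large.

Consider $\varepsilon=0$ and real data. Then $y$ and $Q$ are constant, and $\xi$ decreases to $-\sqrt{2Q}=-1+O(\gamma)$. Thus $n\to0$. The variable $\eta$ stays positive and tends to $+\infty$.

Choose a fixed fast time at which $n<1/100$, $\eta>20$ and $\xi<-0.9$. The choice is uniform over the compact interval of starting values found in Step 1.

Now decrease $\rho$. By regular dependence on data and parameters, the complex solution reaches values $n_1,\eta_1$ close to such real values. During this step, $y$, $Q$ and $\tau$ change by $O(\varepsilon)$, and the final value of $u$ is $O(\varepsilon)$. This reproduces the reflection.

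*Step 3: the fall and the quiet stage.* Measure real time $\theta$ from the end of Step 2, and put $x=\int_0^\theta\xi\,d\theta'$. Then $u=x+O(\varepsilon)$, $n=n_1e^{x/\varepsilon}$, and

$$E=n_1e^{(1-\theta)/(2\varepsilon)}\left[\eta_1+\frac1\varepsilon\int_0^\theta\varphi\,e^{(x+\theta'/2)/\varepsilon}\,d\theta'\right].\tag{18}$$

For $0\le\theta\le1/10$, use the slow variables $y$, $x$ and $\zeta=-\sqrt{2Q}$. They satisfy

$$\zeta'=\frac\xi\zeta\,\chi g,\qquad x'=\xi=\zeta\sqrt{1-2n/\zeta^2}.$$

While $|n|\le1/100$, we have $\operatorname{Re}\xi\le-3/4$. Hence $|n|\le|n_1|e^{-3\theta/(4\varepsilon)}$, which preserves that bound. Since $|\varphi|<1$, the integral term in the bracket of (18) has modulus at most $4$. So $E$ is exponentially large. The error terms are $O(|n|)$ or exponentially small, and have integral $O(\varepsilon)$.

From $\theta=1/10$ on, use $y,x,\xi$. The term $n/\varepsilon$ is now exponentially small.

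On the reference trajectory, $x+\theta/2$ is convex on $[0,1]$. It vanishes at $0$ and equals $-\Delta<0$ at $1$. It is therefore at most $-\beta$ on $[1/10,\,1+d]$ for some small $d>0$. For small $\rho$, this interval adds an exponentially small amount to the bracket in (18). The bracket thus stays within $5$ of $\eta_1$. Its product with $n_1$ lies in a compact subset of the open right half-plane. Hence

$$|\chi-\mathbf 1_{\{\theta<1\}}|\le Ce^{-|\theta-1|/(2\varepsilon)},$$

which has integral $O(\varepsilon)$.

From $\theta=1+d$ until the reference return time, $\operatorname{Re}x\le-1/2-\gamma^2/2$. Both $E(1+d)$ and the source $e^{1/(2\varepsilon)}\varphi n$ are exponentially small. So $E$ remains exponentially small.

The same holds in a small fixed complex disk of times around the reference return time. Indeed, over a complex time increment $\theta''$, the linear equation for $E$ amplifies by at most $e^{|\theta''|/(2\varepsilon)}$, and we take the radius small compared with the exponent $\beta$.

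The limiting crossing of $\Sigma$ is transversal, because $\xi_1>0$. The implicit function theorem gives a holomorphic return time and return point on a fixed neighborhood. Both converge uniformly. For real data this is the first return, since the only earlier crossing of $u=u_0$ has $\xi<0$. ∎

### Proof of Theorem 1

We choose the parameters in (14) in the order $\gamma,\varepsilon,\omega,\delta$.

First fix $\gamma$ so that Lemma 2 applies and $G_\gamma$ is close to $\Psi_c^0$. By Lemma 3, a small $\varepsilon$ makes the return map of (15) as close as we wish to $(G_\gamma,0)$ in $C^{r+2}$.

At $\delta=0$, the block (1)-(8) has constant input $L_0$. Take a small closed ball around the equilibrium $X_*$ of Lemma 1. On this ball the time-$t$ map converges exponentially to the constant $X_*$, with all derivatives in $X$ and $t$.

The return time in $t$ is at least $1/\omega$. Differentiating it produces only powers of $1/\omega$. Thus the $X$-component of the return map tends to $X_*$ in $C^{r+2}$ as $\omega\to0$.

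For fixed $\gamma,\varepsilon,\omega$, a small $\delta>0$ is a regular perturbation over a bounded time. So is a small change of any of the constants in (1)-(12). Put $w=(E,X-X_*)$. We obtain an open set of constants for which $\Pi_c$ is as close as we wish to

$$(p,q,w)\mapsto(G_\gamma(p,q),0)$$

in $C^{r+2}(p,q,w,c)$. In particular, the box is mapped into its interior.

Adjoin $c$ as a variable that the map leaves unchanged. The embedding $(p,q,c)\mapsto(G_\gamma,c)$ of a box slightly larger than $D\times J$ extends to a diffeomorphism of $\mathbb R^3$ that is linear outside a compact set [17]. Cut off the perturbation outside a neighborhood of $D\times J$ and apply (A). Orbits in $D\times B$ never meet the cutoff region.

This gives the attracting graph, and we may arrange that

$$\|\Psi_c-G_\gamma\|_{C^r}\le\gamma^2.\tag{19}$$

For small $\gamma$, Lemma 2 completes the proof. ∎

The map $\Psi_c$ is injective, being the restriction of a first return map. By (19) and Lemma 2, $|\det D\Psi_c|/\gamma$ lies between two positive constants. We may also take the contraction transverse to the graph to be stronger than any contraction along it.

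### Proof of Theorem 2

The map $\Phi_c$ satisfies $\Phi_c(p)=\Phi_c(1/p)$. Its only positive critical point is $p=1$, where $\Phi_c''=2$. Its Schwarzian derivative is $-6/(p^2-1)^2<0$.

**(a)** The fixed point $1/c$ has multiplier $1-c^2$. For $c^2>2$ there is a cycle $\{p_1,p_2\}$ with $p_1+p_2=c$ and $p_1p_2=1/2$. Its multiplier is

$$(1-4p_1^2)(1-4p_2^2)=9-4c^2.$$

These multipliers cross $-1$ transversally at $c^2=2$ and $c^2=5/2$, respectively. Both doublings are supercritical by (B). The second multiplier of $\Psi_c^0$ is zero. By the center manifold theorem, these nondegenerate bifurcations persist under small $C^4$ perturbations of the family.

**(b)** On a neighborhood of $[1/c,c]$, the second iterate $\Phi_c^2$ has the single critical point $1$. Moreover,

$$\Phi_c^2(1/c)=\Phi_c^2(c)=\frac1c,\qquad (\Phi_c^2)'(1/c)=(c^2-1)^2>1,$$

$$\Phi_c^2(1)-c=\frac{(3c-5)(c-1)}{2-c}>0.$$

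Take $b$ slightly below $1/c$. Then $\Phi_c^2(b)=\Phi_c^2(1/b)<b$ and $\Phi_c^2(1)>1/b$. So two disjoint closed intervals inside $(b,1/b)$ are mapped diffeomorphically onto $[b,1/b]$. One branch is increasing and the other is decreasing.

On these smaller intervals, their own Poincaré metrics exceed that of $(b,1/b)$ by a uniform factor. By (B), both branches uniformly expand the latter metric.

For small $\gamma$, the second iterate of $\Psi_c$ therefore stretches two thin rectangles across a rectangle over $[b,1/b]$. It expands a cone around the $p$-direction and strongly contracts a transverse direction. This is a hyperbolic horseshoe. By compactness, one choice of $\gamma$ serves the whole stated interval of $c$.

**(c)** At $c=1$, all orbits of $\Phi_1$ on $I$ converge uniformly to $1$, and $\Phi_1'(1)=0$. Thus an iterate of $\Psi_1$ maps $D$ into a neighborhood of $(1,0)$ on which $\Psi_1$ is a contraction in an adapted norm. Hence $\Psi_1$ has no cycle of period greater than one.

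At $c=5/3+a$, take the horseshoe orbit whose repeating word has length $m/2$ and uses the decreasing branch exactly once. It has least period $m/2$ under $\Psi_c^2$ and a multiplier below $-1$. Its least period under $\Psi_c$ is $m$. Otherwise that period would be the odd number $m/2$, and the multiplier would be the square of a real number.

Let $\mathrm{tr}$ and $\det$ be the trace and determinant of $D\Psi_c^m$ at this orbit. For small $\gamma$, $|\det|\le1/2$ for all $m$. Initially $1+\mathrm{tr}+\det<0$, so $\mathrm{tr}<0$.

Continue the orbit toward smaller $c$. While $\mathrm{tr}\le0$, we have $1-\mathrm{tr}+\det\ge1/2$, so the implicit function theorem applies. The orbit cannot leave $D$. Its least period cannot change, by local uniqueness of a nondegenerate fixed point of $\Psi_c^m$.

The branch cannot reach $c=1$. Hence it reaches a value of $c$ with $\mathrm{tr}=0$, where both multipliers lie inside the unit circle. Between that value and $5/3+a$, the quantity $1+\mathrm{tr}+\det$ changes sign. So a multiplier passes through $-1$.

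**(d)** At $c_*=5/3$, the critical orbit is

$$1\mapsto\tfrac13\mapsto\tfrac53\mapsto\tfrac35\mapsto\tfrac35.$$

The final fixed point has multiplier $-16/9$.

Every orbit in $I$ enters the invariant interval $[1/3,5/3]$. The endpoints of this interval lie on the critical orbit. By Singer's theorem, all cycles are repelling.

The critical value $2-c$ has speed $-1$. The point $p(c)$ that keeps its itinerary satisfies $\Phi_c(p)=c$, because $c$ is the other preimage of the fixed point $1/c$. Thus $p+1/p=2c$. At $p=1/3$ this gives $p'(c_*)=-1/4\ne-1$.

Together with Lemma 2 and (19), this verifies all hypotheses of (C), with $b=\gamma$.

The required smallness of $\gamma$ is uniform over the systems satisfying (19). Otherwise we could select an exceptional system for each member of a sequence $\gamma\to0$. These systems would form a family satisfying the hypotheses of (C) but not its conclusion.

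We thus obtain the SRB measures on the graph. By the $C^1$ projection in (A), and because $\Pi_c$ is a local diffeomorphism, almost every point of the box is generic for one of them. Suspension gives the measures for the flow.

Each measure has one positive and one negative index along the graph, since $|\det D\Psi_c|<1$. The flow direction gives a zero index. The other nine indices are more negative.

The equality $h=\lambda_1$ is the entropy formula for SRB measures [18]. Young's formula [19] gives the dimension $1+\lambda_1/|\lambda_3|$ on the graph, and suspension adds one. Measured per return, $\lambda_1\le C$ and $\lambda_1+\lambda_3\le\log(C\gamma)$, with $C$ independent of $\gamma$. So $\lambda_1/|\lambda_3|<a$ for small $\gamma$. ∎

### Unbounded accumulation of fat

The restriction to a box is necessary.

**Proposition.** *For all positive constants, including those of [1], an open set of positive initial data has $F(t)\to\infty$. Thus no attractor of the model is global.*

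*Proof.* Choose $L_1>0$ with $\beta=\mu_0-\mu_1L_1/(1+L_1)>0$. Put

$$\Lambda=\frac{E(0)+E_{30}L^*(0)/\beta}{\alpha_9},$$

and suppose that $L(0)+k\Lambda<L_1$.

While $L<L_1$, Eq. (11) gives $L^*\le L^*(0)e^{-\beta t}$. Eq. (12) then gives $\int_0^tE\,dt'\le\Lambda$, and (10) gives $L\le L(0)+k\Lambda<L_1$. So these bounds hold for all time. By (9), $F\ge F(0)+F_0t-l\Lambda$. ∎

The map (13) identifies the mechanism of chaos in our regime. A spike of oxidized LDL switches on the enzyme for a fixed time, and fat is consumed. This gives the term $-c$. The next spike is delayed by a time inversely proportional to the excess of LDL over the threshold $L_0$, and fat accumulates during the delay. This gives the term $1/p$. The competition between the two terms folds the return map. The hemostasis block, stable at a constant LDL level, is driven by the resulting oscillations.

The scenario observed in [1, 3, 4] is therefore a proved property of the model on an open set of constants, with explicit thresholds in the fat supply. For the attractors constructed here, the entropy and dimension formulas used in those papers are valid. The constants (14) involve widely separated scales, and we make no claim that they are physiological. A proof of chaos at the lipid constants of [1], and of Feigenbaum's scaling law for the doublings, remains open.

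### References

1. Grytsay VI. A mathematical model of the metabolic process of atherosclerosis. *Ukr Biochem J.* 2016; 88(4): 75. arXiv:1707.07643.
2. Varfolomeev SD, Gachok VP, Mevkh AT. Kinetic behavior of the multienzyme system of blood prostanoid synthesis. *Biosystems.* 1986; 19(1): 45-54.
3. Grytsay VI. Self-organization and chaos in the metabolism of hemostasis in a blood vessel. *Ukr J Phys.* 2016; 61(7): 648. arXiv:1707.05372.
4. Grytsay VI. Spectral analysis and invariant measure in studies of the dynamics of the hemostasis of a blood vessel. *Ukr J Phys.* 2021; 66(3): 221-230. arXiv:2503.18701.
5. Mukherjee D, Muni SS, Fatoyinbo HO. Dynamical model of mild atherosclerosis: applied mathematical aspects. arXiv:2205.14982.
6. Susits M, Tóth J. Rigorously proven chaos in chemical kinetics. arXiv:2402.18523.
7. Wang Q, Young LS. Strange attractors with one direction of instability. *Commun Math Phys.* 2001; 218(1): 1-97.
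8. Wang Q, Young LS. From invariant curves to strange attractors. *Commun Math Phys.* 2002; 225: 275-304.
9. Guckenheimer J, Wechselberger M, Young LS. Chaotic attractors of relaxation oscillators. *Nonlinearity.* 2006; 19: 701-720.
10. Oppo GL, Politi A. Toda potential in laser equations. *Z Phys B.* 1985; 59: 111-115.
11. Schwartz IB, Erneux T. Subharmonic hysteresis and period doubling bifurcations for a periodically driven laser. *SIAM J Appl Math.* 1994; 54: 1083-1100.
12. Yorke JA, Alligood KT. Cascades of period-doubling bifurcations: a prerequisite for horseshoes. *Bull Amer Math Soc.* 1983; 9: 319-322.
13. Milnor J. Geometry and dynamics of quadratic rational maps. *Exp Math.* 1993; 2: 37-83.
14. Hirsch MW, Pugh CC, Shub M. Invariant Manifolds. Berlin: Springer, 1977.
15. Nipp K, Stoffer D. Invariant Manifolds in Discrete and Continuous Dynamical Systems. Zürich: European Mathematical Society, 2013.
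16. de Melo W, van Strien S. One-Dimensional Dynamics. Berlin: Springer, 1993.
17. Palais RS. Extending diffeomorphisms. *Proc Amer Math Soc.* 1960; 11: 274-277.
18. Ledrappier F, Strelcyn JM. A proof of the estimation from below in Pesin's entropy formula. *Ergodic Theory Dynam Systems.* 1982; 2: 203-219.
19. Young LS. Dimension, entropy and Lyapunov exponents. *Ergodic Theory Dynam Systems.* 1982; 2: 109-124.
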